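\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\title[A Short Proof of Compactness for Minimizing Maps]{A Short Proof of Compactness for Energy-minimizing Harmonic Maps with Rough Domain Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2015, Cheng \cite{cheng} proved a compactness theorem for energy-minimizing harmonic maps whose domain metrics are only bounded and measurable. The proof rests on the compactness theorem for $\Gamma$-convergence of quadratic functionals and on the Luckhaus lemma. We give a short, self-contained proof that quotes neither result. The limit metric is read off from one minimizing sequence of coordinate functions, and the gluing of maps is done by one explicit formula.
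\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Result}

Let $N\subset\RR^m$ be a smooth compact submanifold without boundary, and let $B\subset \RR^n$ be the open unit ball. We write $W^{1,2}(U;N)$ for the set of maps in $W^{1,2}(U;\RR^m)$ whose values lie in $N$ almost everywhere. Fix $\Lambda\geq1$. The class $\cF_\Lambda$ consists of the functionals
\[
E(u,U)=\int_U a^{ij}D_iu\cdot D_ju,\qquad a^{ij}=\sqrt{g}\,g^{ij},\qquad U\subset B,
\]
where $g$ is an $L^\infty$ Riemannian metric on $B$ such that the symmetric matrix $a$ satisfies
\begin{equation}\label{ellipticity}
\Lambda^{-1}I\leq a\leq\Lambda I\quad\text{a.e. in }B.
\end{equation}
We use the same formula for maps with any number of components, and we put $E^0(u,U)=\int_U|Du|^2$. A map $u\in W^{1,2}_{\loc}(B;N)$ \emph{locally minimizes} $E$ if $E(u,U)\leq E(v,U)$ for every ball $U\subset\subset B$ and every $v\in W^{1,2}(U;N)$ with the same trace as $u$ on $\partial U$. The maps that locally minimize some member of $\cF_\Lambda$ form the class $\fM_\Lambda$. We shall prove the following theorem.

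\begin{thm}[\cite{cheng}, Theorem 1.1]\label{compactness}
Let $u_k\in\fM_\Lambda$ locally minimize $E_k\in\cF_\Lambda$, and assume that $\sup_kE^0(u_k,U)<\infty$ for every ball $U\subset\subset B$. Then there are a subsequence, a functional $E\in\cF_\Lambda$ and a local minimizer $u\in\fM_\Lambda$ of $E$ such that, for every ball $U\subset\subset B$,
\begin{enumerate}
\item $u_k\to u$ weakly in $W^{1,2}(U;\RR^m)$ and strongly in $L^2(U;\RR^m)$;
\item $E_k(u_k,U)\to E(u,U)$.
\end{enumerate}
\end{thm}

\begin{rmk}
Two points are worded more precisely here than in \cite{cheng}, in agreement with what is proved there. First, $E$ is supplied by the theorem. It cannot be an arbitrary functional that $u$ minimizes, since $u$ also minimizes the positive multiples of $E$. Second, local energy bounds only place the limit in $W^{1,2}_{\loc}$, so we define $\fM_\Lambda$ in that space. If $E^0(u_k,B)$ is bounded, then $u\in W^{1,2}(B;N)$ by lower semicontinuity.
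\end{rmk}

For the Euclidean metric, Theorem \ref{compactness} is due to Luckhaus \cite{luckhaus}; see also \cite[Chapter 2]{simon}. In 1996, Shi \cite{shi} extended the $\ep$-regularity theorem of Schoen and Uhlenbeck \cite{su} to $\fM_\Lambda$. Cheng used Shi's result and Theorem \ref{compactness} to show that the singular set has dimension less than $n-2$ when the scaled energies are bounded or $N$ is simply-connected.

The proof in \cite{cheng} imports two substantial results. One is the compactness of $\cF_\Lambda$ under $\Gamma$-convergence \cite[Theorem 22.2]{dalmaso}, which goes back to Spagnolo \cite{spagnolo} and includes an integral representation of the limit. The other is the Luckhaus lemma, whose proof decomposes a sphere into cells, controls the maps on every skeleton, and extends them by induction on the dimension of the cells. We keep the comparison scheme of \cite{luckhaus,cheng}, but replace these two results by direct arguments that need only basic facts about Sobolev spaces.

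To find $E$, we consider all sequences converging to the identity map of $B$ and choose one, $X_k$, of least limiting energy. The limit coefficients are the weak limits of $a_kDX_k^i$, and the same $n$ functions $X_k^i$ serve for every competitor. No integral representation theorem is needed. These functions play the role of the correctors of Murat and Tartar \cite{mt}, and we use them as those authors do, but we obtain them without solving an equation. The truncation and the projection onto $N$ in this part of the proof follow \cite{cheng}.

To glue $u$ to $u_k$, we compose both maps with one explicit singular change of variables. The geometric idea, which is to interpolate only along the edges of a grid, is that of Luckhaus. Our formula \eqref{formula} performs all of his radial extensions at once, so the induction and the estimates on intermediate skeleta disappear. We estimate the composition by averaging over translations, a device of Federer and Fleming \cite{ff} that we use in the manner of Brezis and Li \cite{bl}; see also \cite[Section 2]{bpv}.

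Section 2 constructs the limit functional, Section 3 contains the gluing, and Section 4 deduces Theorem \ref{compactness}. Throughout, $\pi$ is the nearest-point projection onto $N$. It is smooth near $N$, and the operator norm of $d\pi_p$ is at most $1+O(\dist(p,N))$.

\section{Least-energy coordinates and compactness of $\cF_\Lambda$}

In this section we identify the limit of the functionals. The maps in Theorem \ref{compactness} play no part yet.

\begin{prop}\label{limit}
Every sequence $\{E_k\}$ in $\cF_\Lambda$ has a subsequence for which there is $E\in\cF_\Lambda$ with the following properties on every ball $U\subset B$.
\begin{enumerate}
\item[(a)] If $u_k\wto u$ in $W^{1,2}(U;\RR^m)$, then $E(u,U)\leq\liminf_kE_k(u_k,U)$.
\item[(b)] If $v\in W^{1,2}(U;N)$ and $\ep>0$, then there are $v_k\in W^{1,2}(U;N)$, equal to $v$ near $\partial U$, with $\limsup_kE_k(v_k,U)\leq E(v,U)+\ep$.
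\end{enumerate}
\end{prop}

\begin{proof}
Let $a_k$ be the coefficient matrix of $E_k$, and let $e_1,\dots,e_n$ be the standard basis.

\smallskip
\textbf{Step 1: Choosing the coordinates}

Consider the finite number
\[
\kappa=\inf\Big\{\liminf_{k\to\infty}E_k(Y_k,B)\ \Big|\ Y_k\in W^{1,2}(B;\RR^n),\ Y_k\to\id\text{ in }L^2\Big\}.
\]
A diagonal choice gives a subsequence and maps $X_k\to\id$ in $L^2$ with $E_k(X_k,B)\to\kappa$. Passing to a subsequence does not lower the infimum. Put $\delta_k=\|X_k-\id\|_{L^2}^{1/2}$ and truncate each $X_k^i-x_i$ at the levels $\pm\delta_k$. This changes $DX_k^i$ only on a set of measure at most $\delta_k^2$, where it becomes $e_i$, so the energy rises by at most $n\Lambda\delta_k^2$. We may therefore assume that $X_k\to\id$ in $L^\infty$, as well as weakly in $W^{1,2}$.

Let $z_k\wto0$ in $W^{1,2}(B)$ and $\tau\in\RR$. Taking $Y_k=X_k+\tau z_ke_i$ in the definition of $\kappa$ gives $\liminf_k2\tau\int a_kDX_k^i\cdot Dz_k\geq-C\tau^2$, with $C$ independent of $\tau$. Divide by $|\tau|$ and let $\tau\to0$ from either side. We obtain
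\begin{equation}\label{orth}
\int_Ba_kDX_k^i\cdot Dz_k\to0\quad\text{whenever }z_k\wto0\text{ in }W^{1,2}(B).
\end{equation}

\smallskip
\textbf{Step 2: The limit coefficients}

After a last extraction, define a matrix field $a$ by $a_kDX_k^i\wto ae_i$ in $L^2$. For $\xi\in C_c^\infty(U;\RR^n)$ write $\xi_k=\sum_i\xi^iDX_k^i$. Then $\xi_k\wto\xi$ and $a_k\xi_k\wto a\xi$ in $L^2$. Suppose $f_k\wto f$ in $W^{1,2}(U)$. Apply \eqref{orth} with $z_k=\xi^i(f_k-f)$ and sum over $i$. Since $f_k-f\to0$ in $L^2$, we get $\int a_k\xi_k\cdot D(f_k-f)\to0$, that is,
\begin{equation}\label{pair}
\int a_k\xi_k\cdot Df_k\to\int a\xi\cdot Df.
\end{equation}
Given another field $\eta\in C_c^\infty(U;\RR^n)$, use \eqref{pair} with $f_k=X_k^j$ and with $\eta^j\xi$ in place of $\xi$. Summing over $j$ gives
\begin{equation}\label{gram}
\int a_k\xi_k\cdot\eta_k\to\int a\xi\cdot\eta.
\end{equation}
Hence $a$ is symmetric. Both $|\xi_k|^2$ and $|a_k\xi_k|^2$ are at most $\Lambda a_k\xi_k\cdot\xi_k$, so by weak lower semicontinuity both $\int|\xi|^2$ and $\int|a\xi|^2$ are at most $\Lambda\int a\xi\cdot\xi$. As $\xi$ is arbitrary, $a$ satisfies \eqref{ellipticity}. We let $E$ be the functional with coefficients $a$.

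\smallskip
\textbf{Step 3: Proof of (a) and (b)}

Let $f_k\wto f$ be one component of the sequence in (a). Integrate the inequality $a_kDf_k\cdot Df_k\geq2a_k\xi_k\cdot Df_k-a_k\xi_k\cdot\xi_k$ over $U$. By \eqref{pair} and \eqref{gram},
\[
\liminf_{k\to\infty}E_k(f_k,U)\geq\int_U2a\xi\cdot Df-a\xi\cdot\xi.
\]
Letting $\xi\to Df$ in $L^2(U)$ and summing over the components proves (a).

Now let $f$ be a component of the map $v$ in (b), and set $f_k=f+\xi\cdot(X_k-\id)$. Then $Df_k=\xi_k+(Df-\xi)+o(1)$ in $L^2$, so \eqref{gram} gives
\[
\limsup_{k\to\infty}E_k(f_k,U)^{1/2}\leq\Big(\int_Ua\xi\cdot\xi\Big)^{1/2}+\Lambda^{1/2}\|Df-\xi\|_{L^2(U)}.
\]
Choose $\xi$ close to $Df$ in $L^2(U)$, separately for each component. The resulting maps $\tilde v_k$ satisfy the energy bound in (b), equal $v$ near $\partial U$, and converge to $v$ in $L^\infty$. For large $k$ we can thus take $v_k=\pi\circ\tilde v_k$, which multiplies the energy by at most $1+o(1)$.

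\smallskip
\textbf{Step 4: The coefficients come from a metric}

If $n\neq2$, take $g=(\det a)^{1/(n-2)}a^{-1}$. If $n=2$, then $\det a_k=1$, and $g=a^{-1}$ will do once we know that $\det a=1$. This is a form of Keller's duality \cite{keller}, and we include the proof. With $J$ the rotation by $\pi/2$, the orthogonal Helmholtz decomposition on the disc gives
\[
a_kDX_k^i-ae_i=Dp_k^i+JDq_k^i,\qquad p_k^i\in W_0^{1,2}(B),\quad p_k^i,\,q_k^i\wto0\text{ in }W^{1,2}(B).
\]
Pairing with $Dp_k^i$ and using \eqref{orth} shows that $Dp_k^i\to0$ in $L^2$. Moreover,
\[
\det(Dq_k^1,Dq_k^2)=D_1(q_k^1D_2q_k^2)-D_2(q_k^1D_1q_k^2)\to0
\]
in distributions, and the same holds with $X_k^i-x_i$ in place of $q_k^i$. By bilinearity, the two sides of the identity $\det(a_kDX_k^1,a_kDX_k^2)=\det(DX_k^1,DX_k^2)$ converge in distributions to $\det a$ and to $1$, respectively.
\end{proof}

\section{Gluing across a thin shell}

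In this section we join a weakly convergent sequence to its limit at a small cost in energy. Neither the coefficients nor minimality are involved.

\begin{prop}\label{glue}
Suppose $u_k,u\in W^{1,2}_{\loc}(B;N)$ and $u_k\wto u$ in $W^{1,2}_{\loc}$. Let $B_r\subset\subset B_R\subset\subset B$ be concentric balls, and let $\ep>0$. For all large $k$ there are radii $r<r_k<R_k<R$ and a map $w_k\in W^{1,2}(B_R;N)$ such that
\[
w_k=u\text{ on }B_{r_k},\qquad w_k=u_k\text{ on }B_R\setminus B_{R_k},\qquad E^0(w_k,B_{R_k}\setminus B_{r_k})\leq\ep.
\]
\end{prop}

\begin{proof}
Put the center of the balls at the origin. After multiplying by a cutoff function equal to $1$ on $B_R$, we may assume that the maps are bounded and compactly supported, and that $f_k:=u_k-u$ tends to $0$ weakly in $W^{1,2}(\RR^n)$ and strongly in $L^2$. We use Borel representatives of $u$ and $u_k$ that send all of $B_R$ into $N$. Let
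\[
M=1+E^0(u,\RR^n)+\sup_kE^0(u_k,\RR^n),
\]
and fix $h>0$ with $(1+2\sqrt n)h<(R-r)/3$. Below, $C$ depends only on $n$.

\smallskip
\textbf{Step 1: The change of variables}

Tile $\RR^n$ by the cubes $Q=c+Q_0$, where $Q_0=[-h,h]^n$ and $c\in2h\ZZ^n$. The union $K$ of their edges is a union of lines parallel to the axes. Let $T(\tau)=\max\{-1,\min\{\tau,1\}\}$. For $x\in Q$ and $s\in\RR$, put $d_i=|x_i-c_i|=\dist(x_i,2h\ZZ)$ and
\[
\lambda(x,s)=\min\Big\{h,\ \min_{i<j}\max\{|s|,d_i,d_j\}\Big\},
\]
with $\lambda=h$ if $n=1$. Where $\lambda>0$, define $\Phi(x,s)\in Q$ and $t(x,s)\in[0,1]$ by
\begin{equation}\label{formula}
\Phi_i=c_i+hT\Big(\frac{x_i-c_i}{\lambda}\Big),\qquad t=\frac12+\frac12T\Big(\frac{s}{\lambda}\Big).
\end{equation}
The function $\lambda$ is $1$-Lipschitz on $\RR^{n+1}$, and $\Phi_i=x_i$ when $d_i=h$. So the definitions in adjacent cubes agree. We need three properties.

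(i) \emph{If $|s|\geq h$, then $\Phi=x$, while $t=0$ for $s\leq-h$ and $t=1$ for $s\geq h$.} This holds because $\lambda=h$ there.

(ii) \emph{If $0<t<1$, then $\Phi\in K$.} Indeed, $|s|<\lambda$ in this case, so by the definition of $\lambda$ at most one index has $d_i<\lambda$. All the other coordinates satisfy $\Phi_i=c_i\pm h$.

(iii) \emph{$\Phi$ and $t$ belong to $W^{1,2}_{\loc}(\RR^{n+1})$, and}
\[
|D\Phi|+h|Dt|\leq C\frac h\lambda,\qquad\int_{Q\times(-2h,2h)}\Big(\frac h\lambda\Big)^2\leq Ch^{n+1}.
\]
For the first bound, note that if $\ell$ is $1$-Lipschitz, then the gradient of $T(\ell/\lambda)$ is at most $2/\lambda$ where $|\ell|<\lambda$ and vanishes a.e. elsewhere. The second follows from
\[
\lambda^{-2}\leq h^{-2}+3\sum_{i<j}(s^2+d_i^2+d_j^2)^{-1}
\]
and the local integrability of $|z|^{-2}$ in $\RR^3$. Finally, $\Phi$ and $t$ are locally bounded, and are locally Lipschitz off $\{\lambda=0\}$. This set is a locally finite union of planes of codimension three, so almost every line parallel to an axis misses it. The pointwise gradients are therefore weak gradients.

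\smallskip
\textbf{Step 2: Averaging over translations}

Let $S=\RR^n\times(-2h,2h)$, and let $G\geq0$ be a Borel function on $\RR^n$. For $x\in c+Q_0$, the mean of $G(y+\Phi(x,s))$ over $y\in Q_0$ is at most $(2h)^{-n}\int_{c+2Q_0}G$. The doubled cubes have bounded overlap, so (iii) gives
\begin{equation}\label{average}
\fint_{Q_0}\int_S\Big(\frac h\lambda\Big)^2G(y+\Phi)\,dx\,ds\,dy\leq Ch\int_{\RR^n}G.
\end{equation}
In particular, if $\phi\in W^{1,2}(\RR^n)$, then for a.e. $y$ the function $\phi(y+\Phi)$ lies in $W^{1,2}(S)$ and obeys the chain rule. To see this, take $\phi_j\in C_c^\infty$ with $\sum_j\|\phi_j-\phi\|^2_{W^{1,2}}<\infty$ and apply \eqref{average} to $G=\sum_j(|\phi_j-\phi|^2+|D\phi_j-D\phi|^2)$.

Consequently, for a.e. $y\in Q_0$ the map
\[
W_{k,y}=(1-t)\,u(y+\Phi)+t\,u_k(y+\Phi)
\]
belongs to $W^{1,2}_{\loc}(\RR^{n+1};\RR^m)$ and satisfies $|DW_{k,y}|^2\leq C(h/\lambda)^2G_k(y+\Phi)$, where $G_k=|Du|^2+|Du_k|^2+h^{-2}|f_k|^2$. For large $k$ we have $\int G_k\leq M$, so by \eqref{average} the mean of $\int_S|DW_{k,y}|^2$ over $y\in Q_0$ is at most $CMh$.

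Next put $\omega_k(y)=2\int_{y+K}|f_k||Df_k|\,d\mathcal H^1$. By Fubini's theorem, its mean over $Q_0$ is
\[
2n(2h)^{1-n}\int_{\RR^n}|f_k||Df_k|,
\]
which tends to zero. For each $p\in K$, integrating the derivative of $|f_k|^2$ along a line of $y+K$ through $y+p$ gives $|f_k(y+p)|^2\leq\omega_k(y)$ for a.e. $y$. By (ii) and Fubini's theorem, for a.e. $y$ we then have
\begin{equation}\label{close}
|f_k(y+\Phi)|^2\leq\omega_k(y)\quad\text{a.e. on }\{0<t<1\}.
\end{equation}
Choose $y_k\in Q_0$, outside the null sets above, at which neither $\int_S|DW_{k,y}|^2$ nor $\omega_k(y)$ exceeds three times its mean. Writing $W_k=W_{k,y_k}$, we have
\begin{equation}\label{good}
\int_S|DW_k|^2\leq CMh,\qquad\omega_k(y_k)\to0.
\end{equation}

\smallskip
\textbf{Step 3: Choosing the shell}

For $\rho$ in the middle third of the interval $(r,R)$, define
\[
\tilde w_k(x)=W_k(x-y_k,\ |x|-\rho).
\]
By (i), this map equals $u$ on $B_{\rho-h}$ and $u_k$ outside $B_{\rho+h}$. The transformation $(x,\rho)\mapsto(x-y_k,|x|-\rho)$ is bi-Lipschitz and preserves volume. By Fubini's theorem and \eqref{good}, we can choose $\rho=\rho_k$ so that $\tilde w_k\in W^{1,2}(B_R;\RR^m)$, the inequality in \eqref{close} holds at a.e. corresponding point with $0<t<1$, and
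\[
E^0(\tilde w_k,B_{\rho+h}\setminus B_{\rho-h})\leq\frac{CMh}{R-r}.
\]
For $x$ in this shell, the point $x'=y_k+\Phi(x-y_k,|x|-\rho)$ is within $2\sqrt n\,h$ of $x$, so it lies in $B_R$ and $u(x'),u_k(x')\in N$. If $t\in\{0,1\}$, then $\tilde w_k(x)$ is one of these two points. Otherwise it is within $\omega_k(y_k)^{1/2}$ of $u(x')$, by \eqref{close}.

Thus $\dist(\tilde w_k,N)\to0$ in $L^\infty(B_R)$. For large $k$, the map $w_k=\pi\circ\tilde w_k$ is defined and $|Dw_k|\leq2|D\tilde w_k|$. Since $M$ does not depend on $h$, we could have fixed $h$ so small that $4CMh\leq\ep(R-r)$. The proposition follows with $r_k=\rho_k-h$ and $R_k=\rho_k+h$.
\end{proof}

\section{Compactness of $\fM_\Lambda$}

We now prove Theorem \ref{compactness}. Rellich's theorem and a diagonal argument give a subsequence and a map $u\in W^{1,2}_{\loc}(B;N)$ satisfying (1). Pass to a further subsequence, and take $E\in\cF_\Lambda$, as in Proposition \ref{limit}. No other extraction will be made.

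Let $B_r\subset\subset B$ be a ball with any center, and let $v\in W^{1,2}(B_r;N)$ have the same trace as $u$. Given $\ep>0$, choose a larger concentric ball $B_R\subset\subset B$ with $E^0(u,B_R\setminus B_r)\leq\ep$. Take $v_k$ from Proposition \ref{limit}(b) with $U=B_r$, and take $w_k$, $r_k$, $R_k$ from Proposition \ref{glue}. The map equal to $v_k$ on $B_r$ and to $w_k$ on $B_{R_k}\setminus B_r$ lies in $W^{1,2}(B_{R_k};N)$ and has the same trace as $u_k$. Since $u_k$ locally minimizes $E_k$, for large $k$ we get
\begin{align*}
E_k(u_k,B_r)\leq E_k(u_k,B_{R_k})
&\leq E_k(v_k,B_r)+\Lambda E^0(u,B_{r_k}\setminus B_r)+\Lambda E^0(w_k,B_{R_k}\setminus B_{r_k})\\
&\leq E_k(v_k,B_r)+2\Lambda\ep.
\end{align*}
Let $k\to\infty$ and then $\ep\to0$. Together with Proposition \ref{limit}(a), this yields
\[
E(u,B_r)\leq\liminf_{k\to\infty}E_k(u_k,B_r)\leq\limsup_{k\to\infty}E_k(u_k,B_r)\leq E(v,B_r).
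\]
Hence $u$ locally minimizes $E$, so $u\in\fM_\Lambda$. The choice $v=u$ gives (2). \qed

\end{document}
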